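\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}

\title[Subshifts associated with $\tilde A_2$ buildings]{A short proof of irreducibility for subshifts associated with $\tilde A_2$ buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a type rotating group acting simply transitively on the vertices of a building of type $\widetilde A_2$. Robertson and Steger proved that the subshift formed by the labelled triangles along a wall is irreducible. We give a short proof, with no case distinctions: a nonempty proper set of labellings has more successors than it has elements. This follows from thickness and the fact that any two lines of a projective plane meet.
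\end{abstract}

\maketitle

\section{Introduction}

Let $\cB$ be a thick, locally finite building of type $\widetilde A_2$. Its apartments are Euclidean planes tessellated by equilateral triangles, the \emph{chambers}, and the lines of the tessellation are the \emph{walls}. Vertices have types in $\ZZ/3\ZZ$, and each edge is directed from a vertex of some type $i$ to one of type $i+1$. There is an integer $q\ge 2$ such that every edge lies in $q+1$ chambers and the neighbours of every vertex form a projective plane of order $q$.

Let $\Gamma$ be an \emph{$\widetilde A_2$ group}: a group of automorphisms of $\cB$ which shifts types cyclically and acts freely and transitively on the vertices. Following \cite{cmsz}, identify the vertices with the elements of $\Gamma$. The directed edges are then the pairs $(v,vx)$, where the \emph{label} $x$ runs through a generating set $P$ of $\Gamma$. Put
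\[
\cT=\{(x,y,z)\in P^3 : xyz=1\}.
\]
The chambers containing a vertex $v$ are listed, without repetition, by
\[
c_v(x,y,z)=\{vx^{-1},\,v,\,vy\},\qquad (x,y,z)\in\cT .
\]
In the projective plane at $v$, this chamber is the incident pair, or \emph{flag}, consisting of the line $vx^{-1}$ and the point $vy$. We may therefore regard $\cT$ as the set of flags of a projective plane, \emph{the first entry of a triple naming its line and the second its point}. In particular $\#\cT=(q+1)(q^2+q+1)$.

Choose one edge of a chamber as its \emph{base}. The three edge labels, read along the arrows beginning with the base, form an element of $\cT$, called the \emph{triangle labelling} of the chamber.

A \emph{strip of length $r$} is a row of consecutive chambers $c_0,c_1,\dots,c_{2r}$ between two neighbouring parallel walls of an apartment, as in Figure~\ref{fig:strip}. The even numbered chambers have their bases on one of these walls, directed from $c_0$ towards $c_{2r}$. If $c_0$ and $c_{2r}$ have labellings $I$ and $F$, we speak of a strip \emph{from $I$ to $F$}.

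\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.7cm,y=1.212cm,>=stealth]
\draw (1,1)--(13,1);
\foreach \k in {0,2,4,6,8,10,12}{
  \draw (\k,0)--++(1,1)--++(1,-1)--cycle;
  \draw[->] (\k,0)--++(1.15,0);
}
\node at (1,0.36) {$I$};
\node at (13,0.36) {$F$};
\end{tikzpicture}
\caption{A strip of length six.}\label{fig:strip}
\end{figure}

Define the transition matrix $M$ by setting $M(\alpha,\beta)=1$ if there is a strip of length one from $\alpha$ to $\beta$, and $M(\alpha,\beta)=0$ otherwise. Up to a cyclic shift of the entries of the labellings, $M$ and its transpose are the matrices $M_1$, $M_2$ of the two dimensional subshift in \cite{rs2}.

Irreducibility of this subshift is needed for the simplicity of the $C^*$-algebras of \cite{rs1}. It was obtained in \cite[Theorem 7.10]{rs1} for lattices in $\mathrm{PGL}_3$ over a local field of characteristic zero. Robertson and Steger \cite{rs2} then proved, for every $\widetilde A_2$ group, the stronger fact that $M$ itself is irreducible. They count the labellings that can be reached in two steps, and reduce the problem to a lemma on unions of punctured lines in a projective plane. That lemma has separate proofs for $q=2$, for $q\ge4$ and for $q=3$, the last being a case analysis in the unique plane of order three. Related ergodicity theorems, for cocompact lattices, were later proved by Bader, Caprace and L\'ecureux \cite{bcl}, using invariant measures and Hopf's argument.

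The proof given here needs no numerical estimate. One step along a wall changes the line of a flag, then changes its point, and then rotates the triple. None of these operations can make a set of flags smaller, and one of the first two must enlarge it unless it is empty or the whole of $\cT$.

The ingredients have precedents. The passage from a chamber to the next one in a strip is the chamber operator of Kang and Li \cite{kl}, which is one of the geodesic flows of \cite{llp}. Strict growth of sets is the classical reason why a fully indecomposable matrix is primitive; see \cite{br}. As in Hopf's argument, we finish with a set that is saturated for two equivalence relations. A related positivity property of Hecke operators is used by Caprace and Thom \cite{ct}. What is contributed here is the observation that strict growth holds for $M$, and so gives the theorem of \cite{rs2} at once.

\begin{theorem}[Robertson--Steger]\label{main}
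For any two triangle labellings $I,F\in\cT$ there is a strip in $\cB$ from $I$ to $F$.
\end{theorem}

Section~\ref{sec:proof} contains the whole proof, which produces strips of every sufficiently large length. A closing remark in \cite{rs2} says that length six is always possible. This is recovered in Section~\ref{sec:six}, which is not needed for Theorem~\ref{main}.

\section{Proof of irreducibility}\label{sec:proof}

Define three $\{0,1\}$-matrices indexed by $\cT$ as follows.
\begin{itemize}
\item $A(\alpha,\beta)=1$ when $\alpha,\beta$ are distinct flags with the same point.
\item $B(\alpha,\beta)=1$ when $\alpha,\beta$ are distinct flags with the same line.
\item $R(\alpha,\beta)=1$ when $\alpha=(x,y,z)$ and $\beta=(y,z,x)$.
\end{itemize}
The first lemma only translates the geometry into this notation. It uses two standard facts about buildings \cite[Chapters 2 and 3]{ron}: a gallery is minimal if and only if its type is a reduced word, and a minimal gallery lies in an apartment. Here consecutive chambers of a gallery are understood to be distinct.

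\begin{lemma}\label{translate}
We have $M=ABR$. There is a strip of length $r$ from $\alpha$ to $\beta$ if and only if $M^r(\alpha,\beta)>0$.
\end{lemma}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.2cm,y=2.078cm,>=stealth]
\draw (-2,0)--(2,0)--(1,1)--(-1,1)--cycle;
\draw (-1,1)--(0,0)--(1,1);
\draw[->] (-2,0)--(-1,0) node[below] {$x$};
\draw[->] (0,0)--(-0.5,0.5) node[left] {$y$};
\draw[->] (-1,1)--(-1.5,0.5) node[left] {$z$};
\draw[->] (-1,1)--(0,1) node[above] {$z'$};
\draw[->] (1,1)--(0.5,0.5) node[right] {$x'$};
\draw[->] (0,0)--(1,0) node[below] {$y'$};
\draw[->] (2,0)--(1.5,0.5) node[right] {$z''$};
\fill (0,0) circle (2pt);
\node[below] at (0,0) {$v$};
\end{tikzpicture}
\caption{One step.}\label{fig:step}
\end{figure}

\begin{proof}
Take any chamber with labelling $\alpha=(x,y,z)$, and let $v$ be the terminal vertex of its base. Call a \emph{step} a gallery
\[
c_v(x,y,z),\quad c_v(x',y,z'),\quad c_v(x',y',z'')\qquad (x'\ne x,\ y'\ne y),
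\]
as in Figure~\ref{fig:step}. Give the last chamber the base $(v,vy')$, so that its labelling is $\beta=(y',z'',x')$. The number of steps from the given chamber to one labelled $\beta$ is $(ABR)(\alpha,\beta)$. This number is $0$ or $1$, since $x'$ and $y$ determine the middle chamber.

A strip of length $r$ consists of $r$ successive steps. Conversely, in $r$ successive steps the vertices that are discarded have types $i,i-1,i-2,\dots$, so the resulting gallery has the same type as a strip. A strip crosses no wall twice, so this type is reduced. The gallery is therefore minimal and lies in an apartment. In an apartment a gallery is determined by its first chamber and its type, so our gallery is a strip. Both assertions follow.
\end{proof}

For $X\subseteq\cT$ and a nonnegative matrix $N$ indexed by $\cT$, write
\[
XN=\{\beta\in\cT : N(\alpha,\beta)>0\text{ for some }\alpha\in X\}.
\]

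\begin{lemma}\label{grow}
If $X$ is a nonempty proper subset of $\cT$, then $\#(XM)>\#X$.
\end{lemma}

\begin{proof}
Divide the flags into classes of size $q+1$ according to their point. If $X$ contains no element, one element, or at least two elements of a class, then $XA$ contains respectively $0$, $q$, or all $q+1$ elements of that class. Since $q\ge2$, it follows that $\#(XA)\ge\#X$. Equality forces $X$ to be a union of classes, and then $XA=X$. The same statements hold for $B$, with the flags classified by their line.

Since $R$ is a permutation matrix,
\[
\#(XM)=\#(XAB)\ge\#(XA)\ge\#X .
\]
Suppose that equality holds throughout. Then $XA=X$, and whether a flag belongs to $X$ depends only on its point, and also only on its line. Any two lines have a point in common, so $X$ contains all flags or none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{grow}, the sets $\{I\},\{I\}M,\{I\}M^2,\dots$ increase strictly in size until they equal $\cT$. Also $\cT M=\cT$. Hence $F\in\{I\}M^r$ for every $r\ge\#\cT-1$, and Lemma~\ref{translate} provides the strip.
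\end{proof}

\begin{example}
For the group C.1 of \cite{cmsz} we have $q=2$ and $\#\cT=21$. With the generators denoted by $0,\dots,6$, the elements of $\cT$ are the rotations of $006$, $023$, $126$, $135$, $154$, $245$, $346$. If $I=023$, then $\{I\}A=\{126,524\}$ and $\{I\}M=\{351,541,135,415\}$. The next two sets have $14$ and $21$ elements.
\end{example}

\section{Six steps are enough}\label{sec:six}

To bound the length of the strip independently of $q$, we replace Lemma~\ref{grow} by a norm estimate. This is an elementary calculation in the Hecke algebra of a projective plane; compare \cite{dr}, where such algebras are used to study products of local moves.

Let $H$ be the space of real functions on $\cT$ with sum zero, with the Euclidean norm. It is invariant under $A$, $B$, $R$ and their transposes. Scalars will stand for multiples of the identity matrix.

\begin{lemma}\label{norm}
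The restrictions of $M$ and its transpose to $H$ have norm at most $q^{3/2}$.
\end{lemma}

\begin{proof}
The symmetric matrices $U=A+1$ and $V=B+1$ satisfy $U^2=(q+1)U$ and $V^2=(q+1)V$. The entry $(UVU)(\alpha,\beta)$ counts the lines through the points of both $\alpha$ and $\beta$, so $UVU-qU$ has all its entries equal to $1$. Thus $UVU=qU$ on $H$, and dually $VUV=qV$ on $H$.

Suppose that $(U+qV)g=\mu g$, where $0\ne g\in H$. Put $a=Ug$ and $b=UVg$. Applying $U$ and $UV$ to the equation gives
\[
(q+1)a+qb=\mu a,\qquad qa+(q^2+q)b=\mu b .
\]
The coefficient matrix of this system has eigenvalues $q$ and $q^2+q+1$, so $\mu$ is one of these unless $a=b=0$. In that event $qVg=Vb=0$, and $\mu=0$. Hence $U+qV\le q^2+q+1$ on $H$.

Now $A^2=1+(q-1)U$ and $B^{-2}=1-(q-1)q^{-2}V$, so on $H$
\[
q^3B^{-2}-A^2=(q-1)\bigl(q^2+q+1-U-qV\bigr)\ge0 .
\]
Multiplying on both sides by $B$ gives $BA^2B\le q^3$, so $AB$ has norm at most $q^{3/2}$ on $H$. Finally, $R$ is orthogonal, and an operator has the same norm as its transpose.
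\end{proof}

The last step, in which two majorities are made to meet, follows \cite{rs2}.

\begin{proposition}
For all $I,F\in\cT$ and all $r\ge6$ there is a strip of length $r$ from $I$ to $F$.
\end{proposition}

\begin{proof}
Put $t=\#\cT=q^3+2q^2+2q+1$. Each row and each column of $M$ has exactly $q^2$ entries equal to $1$, so its projection to $H$ has squared norm $q^2-q^4/t$. Let $m$ be a row or column of $M^3$. Its entries sum to $q^6$, and two applications of Lemma~\ref{norm} give
\[
\|m\|^2\le \frac{q^{12}}{t}+q^6\Bigl(q^2-\frac{q^4}{t}\Bigr)=\frac{q^{12}}{t}(1+\varepsilon),
\quad\text{where }\varepsilon=\frac1q+\frac1{q^2}+\frac2{q^3}+\frac1{q^4}.
\]
By the Cauchy--Schwarz inequality, $m$ has at least $t/(1+\varepsilon)$ nonzero entries. If $q\ge3$ then $\varepsilon<1$. If $q=2$ then $t=21$ and $t/(1+\varepsilon)=336/33>10$. In both cases more than half of the entries of $m$ are nonzero.

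Row $I$ and column $F$ of $M^3$ are therefore both positive at some index, and $M^6(I,F)>0$. Since $M$ has no zero row, all higher powers of $M$ have positive entries as well. Now apply Lemma~\ref{translate}.
\end{proof}

\end{document}
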